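\documentclass[11pt,a4paper]{llncs}
\usepackage[a4paper,hmargin=2cm,vmargin=2.8cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\RH}{\mathcal R_{\rm H}}
\newcommand{\RD}{\mathcal R_{\rm DIS}}
\newcommand{\RR}{\mathcal R_{\rm rush}}
\title{Secure Capacity of Erasure Broadcast Channels against Unrestricted Malicious Receivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Czap, Prabhakaran, Diggavi and Fragouli found the secret message capacity region of the two-receiver erasure broadcast channel with public acknowledgments. Their malicious receiver is restricted in two ways: his own message is uniform and unknown to him, and he must acknowledge before hearing the other receiver. They conjectured that the region shrinks without the first restriction, and left the second open. We prove the conjecture whenever the erasure probabilities satisfy $\delta_1\delta_2(1+\max_j\delta_j)<1$, with a gap that does not depend on the packet length. On very noisy symmetric channels we show, in contrast, that the whole region is recovered as packets grow. With both restrictions removed, and for any number of receivers, we show that the capacity region equals the time-sharing region exactly when an explicit inequality holds. The inequality holds for all symmetric channels, and whenever all erasure probabilities are at most $1/2$.
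\end{abstract}

\section{Introduction}

Alice broadcasts private messages to Bob and Calvin over independent erasure channels, and after each packet the receivers announce whether they got it. Neither may learn the other's message. The optimal protocol of \cite{CPDF} gains from broadcasting twice: one stream of random packets yields keys for both receivers, and one coded retransmission serves both. Both gains rely on acknowledgments, which a receiver can falsify.

The main theorem of \cite{CPDF} says that false acknowledgments cost the honest receiver nothing. It assumes that the liar's own message is uniform and unknown to him, and that he cannot hear the other acknowledgment before sending his own. Real messages are often predictable, and simultaneous speech is hard to enforce.

\paragraph{\bf Question:} Which rates remain secure when these assumptions are dropped?

\paragraph{\bf Our contributions:} Against receivers who know their own messages and may answer last, we determine the capacity region for any number of receivers, under a condition on the channel. The condition is necessary and sufficient for our formula (Theorem~\ref{t1}).

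When only the first assumption is dropped, we give an outer bound that separates the region from that of \cite{CPDF}. This proves the conjecture made in Section~7 of that paper. We also enlarge the known inner bound (Theorem~\ref{t2}). Finally, on very noisy symmetric channels with long packets, we show that the first assumption can be removed at a vanishing cost (Theorem~\ref{t3}). The cases that remain open are listed in Section~\ref{disc}.

\paragraph{\bf Related work:} The closest work is the journal version \cite{CPFD} of \cite{CPDF}. It names the stronger requirement \emph{distribution independent security}, gives an inner bound for it, and restates the conjecture as open. It also treats $K$ honest-but-curious receivers in the cases where the capacity without secrecy is known \cite{Wang,GGT}. We know of no earlier outer bound for dishonest receivers other than the honest one. The attack of copying the other receiver's acknowledgments is pointed out in \cite{CPDF}.

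We use several known ideas. Key generation from erasures goes back to Maurer \cite{Maurer} and uses privacy amplification \cite{BBCM}. Coded retransmissions, and converses through degraded receivers, come from \cite{GT,Wang,GGT}. The balance between generated and consumed key is from \cite{CPDF}. Recycling a one-time pad is familiar in quantum cryptography \cite{BBB,DPS}, and Lemma~\ref{conc} is a form of Han's inequality \cite{Han}.

\paragraph{\bf Outline:} Sections~\ref{model} and~\ref{main} contain the model and the results. The protocols are described in Section~\ref{prot} and analyzed in Section~\ref{anal}. Section~\ref{conv} proves the converses. The lemmas are proved in the appendices.

\section{Problem formulation and system model}\label{model}

Alice sends packets $X_t\in\Fq^L$ to $K\ge2$ receivers. Receiver $j$ gets each packet with probability $p_j=1-\delta_j\in(0,1)$, independently over time and receivers. After each packet, every receiver publishes one authenticated bit, which an honest receiver sets truthfully. Let $S_t^*$ collect these bits. For $K=2$, receivers 1 and 2 are Bob and Calvin. Rates and entropies are measured in packets, that is, in units of $L\log q$ bits. Put
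\[
\Delta=\prod_k\delta_k,\qquad p=1-\Delta,\qquad \beta_j=p_j\Delta/\delta_j .
\]
Thus $p$ is the probability that somebody receives a packet, and $\beta_j$ is the probability that only $j$ does.

\subsection{Security and reliability requirements}

A scheme of length $n$ has messages $W_j\in\Fq^{LN_j}$. The input $X_t$ is a function of the messages, Alice's private randomness and $S^{*t-1}$. Receiver $j$ decodes from his outputs and $S^{*n}$.

When $j$ is honest, the other receivers form a \emph{coalition}. Its view $\mathcal V_j$ consists of its members' outputs and randomness, and all acknowledgments. It chooses its acknowledgments from its view so far and its own messages $W_{-j}$. A \emph{simultaneous} coalition does so before hearing the current acknowledgment of $j$. A \emph{rushing} coalition does so afterwards.

\begin{definition}
A scheme is $\epsilon$-secure if, for every $j$, every strategy of the coalition against $j$, and every joint distribution of the messages,
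\[
\Pr\{\hat W_j\ne W_j\}<\epsilon,\qquad I(W_j;\mathcal V_j\mid W_{-j})<\epsilon .
\]
A rate tuple is achievable if for every $\epsilon>0$ some $\epsilon$-secure scheme has $N_j/n>R_j-\epsilon$ for all $j$. The achievable tuples form the region $\RR$ for rushing coalitions. For $K=2$ and simultaneous coalitions they form the region $\RD$.
\end{definition}

The region $\RD$ is the distribution independent region of \cite{CPFD}. Letting strategies depend on $W_{-j}$ does not change it, since $W_{-j}$ may be taken constant.

\section{Main results}\label{main}

Define
\[
g_j=R_j\Big(\frac1{\beta_j}-\frac1p\Big),\qquad \frac1{C_j}=\frac1{p_j}+\frac1{\beta_j}-\frac1p .
\]
Here $g_j$ is the time spent generating key for $j$, and $C_j$ is the single-receiver secret message capacity of \cite{CPFD}. For $K=2$ let
\[
T_1=\frac{R_1}{p_1}+\frac{R_2}{p},\qquad T_2=\frac{R_1}{p}+\frac{R_2}{p_2},\qquad T=\max(T_1,T_2).
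\]
Since $T_1-T_2=\delta_1\delta_2(g_1-g_2)$, the capacity region of \cite{CPDF} is
\[
\RH=\{(R_1,R_2)\in\mathbb R_+^2:\ \max(g_1,g_2)+T\le1\}.
\]
It is a quadrilateral with vertices $0$, $(C_1,0)$, $(0,C_2)$ and a \emph{corner} at which $g_1=g_2$. The previous knowledge about $\RD$ was \cite{CPFD}
\begin{equation}\label{old}
\{g_1+g_2+T\le1\}\subseteq\RD\subseteq\RH .
\end{equation}

\begin{theorem}\label{t1}
For all $K$, $L$ and $q$,
\[
\RR=\Big\{R\in\mathbb R_+^K:\ \sum_{j=1}^K R_j/C_j\le1\Big\}
\quad\text{if and only if}\quad \max_j\beta_j\le\min_jp_j .
\]
If the condition fails, $\RR$ strictly contains this simplex.
\end{theorem}

The condition holds if all $\delta_j$ are equal, and if all $\delta_j\le1/2$. For $K=2$ it reads $|1/p_1-1/p_2|\le1$. The theorem includes channels whose capacity region without secrecy is not determined in \cite{Wang,GGT}.

\begin{theorem}\label{t2}
Let $K=2$, with $L$ and $q$ arbitrary.

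(a) Suppose $\delta_1\ge\delta_2$, and put $p'=1-\delta_1^2\delta_2$. Every pair in $\RD$ satisfies
\begin{equation}\label{outer}
\frac{(p/p')\,g_1+g_2}{1+\delta_1}+T\le1 .
\end{equation}
In particular, the corner of $\RH$ is not in $\RD$ if $\delta_1\delta_2(1+\delta_1)<1$.

(b) Put $\kappa_j=\max(0,2-1/\delta_j)$. A pair is in $\RD$ if there are $G_1,G_2\ge0$ with
\[
g_1\le G_1+\kappa_2G_2,\qquad g_2\le G_2+\kappa_1G_1,\qquad G_1+G_2+T\le1 .
\]
\end{theorem}

Since $p/p'\ge1-\delta_1^2$, part (a) implies $(1-\delta_1)(g_1+g_2)+T\le1$. So the inner bound in \eqref{old} is optimal up to a factor $1-\delta_1$. On symmetric channels there is a gap for all $\delta\le0.754$, and the rates at the corner are asymptotically halved as $\delta\to0$.

Part (b) strictly enlarges the inner bound in \eqref{old} whenever some $\delta_j>1/2$. It shows that $\RD$ contains every point of $\RH$ with $g_2\le\kappa_1g_1$ or $g_1\le\kappa_2g_2$.

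\begin{theorem}\label{t3}
Let $K=2$ and $\delta_1=\delta_2\ge0.999$. For every $\eta>0$ there is $L_0$ such that $(1-\eta)\RH\subseteq\RD$ for all $L\ge L_0$ and all $q$.
\end{theorem}

Hence no bound like \eqref{outer}, independent of the packet length, can separate the two regions on all channels. The constant $0.999$ is not optimized.

\subsection{A simplified example}

Suppose Calvin denies a key packet that he did receive. If Bob received it too, Alice takes it for Bob's secret. To keep his statistics plausible, Calvin must also acknowledge some packet that he missed. Such a packet may enter his own key, and then knowledge of his own message lets him recover it from the ciphertexts. So the first lie pays and the second costs him nothing.

Theorem~\ref{t3} makes the second lie costly. Let the falsely acknowledged packet hold a data symbol $u$ for Bob and a key symbol $k$. Alice encrypts a symbol $d$ of Calvin's data as $v=d+k$. If only Bob receives $v$, she sends $u+v$, which serves both honest receivers. The liar knows $v-k$ and $u+v$. These are two equations in three unknowns, and $u$ stays hidden.

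For $\delta_1=\delta_2=1/2$, the largest common rate is $1/6$ in $\RH$. It lies between $3/26$ and $63/418$ in $\RD$, and equals $3/28$ in $\RR$.

\section{Protocol}\label{prot}

\paragraph{\bf Main idea:} Alice encrypts each block of each message with a full one-time pad. To the coalition, the ciphertext is then fresh randomness. She delivers it together with some random symbols, and hashes what the coalition missed into the next pad. This reduces security to counting dimensions.

A \emph{round} has $m$ transmissions, data vectors $D_j\in\Fq^{M_j}$, and a vector $\Theta$ of fresh uniform symbols. Each transmitted symbol is a linear function of $(D,\Theta)$, with coefficients determined by the earlier acknowledgments. At the end, the acknowledgments determine for each $j$ a string $A_j$ of $O(m)$ linear functions of $(D,\Theta)$, which includes $D_j$. When $K=2$, Alice may instead stop the round and \emph{expel} one receiver, on the basis of the acknowledgments.

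Fix an honest $j$. A value of $(D,\Theta)$ is \emph{invisible} if every $A_k$ with $k\ne j$ vanishes on it, and so does every packet that the coalition really received. Let $r_j$ be the dimension of the image of the invisible subspace under $A_j$.

A probability is \emph{negligible} if it is $O(2^{-m^c})$ for some $c>0$. A sequence of rounds with $m\to\infty$ is \emph{good} if the following holds for every honest $j$ with $M_j>0$, except with negligible probability, whatever the coalition knows about $(D,\Theta)$. Receiver $j$ is not expelled, and if the round is completed, then he can compute $A_j$ and
\[
r_j\ge M_j+\sqrt m .
\]

\begin{lemma}\label{recycle}
If a good sequence of rounds has $M_j/(mL)\to R_j$ for all $j$, then $R$ is achievable. If expulsions are used, we assume also that $R_j<C_j$ for both $j$.
\end{lemma}

All our rounds have $r_j-M_j=\Omega(m)$, so running two of them back to back gives a good round. This provides time sharing.

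\subsection*{Protocol description}

In Rounds I and II, $D_j$ consists of $\lfloor R_jn\rfloor$ packets, and $A_j$ consists of $D_j$ and the keys of $j$. Windows have fixed lengths, rounded to integers, and unused slots carry zeros.

\paragraph{Round I (rushing coalitions).} Only two receivers $i$ and $k$ have data.
\begin{enumerate}
\item Alice sends $Gn$ random packets. Those acknowledged by $i$ become his keys, up to a maximum of $p_iGn+n^{2/3}$. The remaining packets acknowledged by $k$ become keys of $k$.
\item For $j=i,k$, in a window of length $R_jn/p_j+n^{3/4}$, she repeats each data packet of $j$ until $j$ acknowledges it.
\end{enumerate}

\paragraph{Round II ($K=2$, simultaneous).} A receiver $j$ is expelled if, for some $t$, his number of acknowledgments up to time $t$ differs from $p_jt$ by more than $n^{2/3}$.
\begin{enumerate}
\item For $j=1,2$, Alice sends $G_jn$ random packets. Those acknowledged by $j$ become his keys. Those acknowledged only by the other receiver become that receiver's keys.
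\item For $j=1,2$, in a window of length $R_jn/p+n^{3/4}$, she repeats each data packet of $j$ until somebody acknowledges it. If only the other receiver does, the packet joins the queue of $j$.
\item In a window of length $(T-(R_1+R_2)/p)n+n^{3/4}$, she sends the sum of the heads of the nonempty queues. A packet leaves its queue when its owner acknowledges.
\end{enumerate}

\paragraph{Round III ($K=2$, simultaneous, $\delta_1=\delta_2=\delta\ge0.999$).} Put
\[
\rho=1-\delta,\qquad \sigma=\frac{\delta}{1+\delta},\qquad \mu=\delta p=\rho\delta(1+\delta),\qquad h=\Big\lfloor\frac1{4\rho}\Big\rfloor .
\]
Fix $\varepsilon>0$ and an integer $\ell$ with $\delta^\ell\le\varepsilon$. We now handle single symbols, and say that $\alpha nL$ symbols have \emph{mass} $\alpha$. Each data vector has mass $\mu$. Half of its symbols are called \emph{carriers}.

The round has a fixed number of \emph{steps}. In a step, Alice sends every item of a list once. An item is one symbol, or two symbols that must share a packet. The step has $\lceil\alpha n\rceil$ transmissions, where $\alpha$ is the \emph{nominal} mass of the list. This is the mass it would have if, in each earlier step, the receivers had acknowledged every class of items independently with frequency $\rho$.

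Items are assigned to packets by Lemma~\ref{spread} below. Items that do not fit are withdrawn, and their data symbols wait for stage~6. A receiver is expelled if his number of acknowledgments in a step differs from $\rho$ times its length by more than $n^{2/3}$. Every rule below also applies with Bob and Calvin exchanged.
\begin{enumerate}
\item ($h$ steps) Every carrier not yet acknowledged by anybody is sent together with a fresh random symbol. Further fresh symbols bring the fresh mass in the step to $1/h$; note that $\mu\le1/h$. A fresh symbol acknowledged by exactly one receiver becomes his key.

Suppose a carrier $u$ of Bob and its companion $k$ are acknowledged by Calvin alone. Alice takes an unused non-carrier $d$ of Calvin's data, which from now on is represented by $v=d+k$. We call $(u,k,v)$ a \emph{link}.
\item ($h$ steps) The symbol $v$ of each link is sent until somebody acknowledges it. The link is \emph{matched} if Bob alone does so within these steps.
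\item ($\ell$ steps) Every data symbol not yet acknowledged by anybody is sent until somebody acknowledges it. Bob's queue is then formed from his data symbols that only Calvin has acknowledged, other than those in matched links.
\item ($\ell$ steps) For each matched link $(u,k,v)$, the sum $z=u+v$ is sent until somebody acknowledges it. If only Calvin does, $u$ joins Bob's queue. If only Bob does, $z$ joins Calvin's queue.
\item ($\ell$ steps) The entries of the two queues are paired and the sums are sent. Unpaired entries are sent alone. An entry leaves its queue when its owner acknowledges.
\item The data symbols that their owners cannot yet recover are delivered by repetition, in windows of length $O(\varepsilon n)$. A last step, with fresh symbols of mass $c\varepsilon$, gives further keys as in stage~1. The constant $c$ is chosen in Section~\ref{anal}.
\end{enumerate}
The string $A_2$ consists of Calvin's data and keys, except that in each matched link $(u,k,v)$ the key $k$ is replaced by $z=u+v$. The string $A_1$ is defined symmetrically.

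\begin{lemma}\label{spread}
For all $a,\gamma>0$ there is $L_0$ with the following property. Let $L\ge L_0$, let $I$ be a set of at most $anL$ items, let $\mathcal F$ be a family of at most $2^{an}$ subsets of $I$, and let $1\le m'\le an$. Then there is a map $\pi:I\to[m']$ such that
\[
\big|\,|F\cap\pi^{-1}(E)|-|F|\,|E|/m'\,\big|\le\gamma nL
\qquad\text{for all }F\in\mathcal F,\ E\subseteq[m'].
\]
\end{lemma}

The \emph{record} of a symbol lists its role, together with the true and acknowledged outcomes of the transmissions that carried it or a symbol linked to it. The number of possible records is bounded in terms of $h$ and $\ell$. In each step, Alice lets $\mathcal F$ contain the sets of items of each size. She also includes, for each possible history of true states and each record, the set of items containing a symbol with that record. This family has $2^{O(n)}$ members and depends only on the acknowledgments. The receivers therefore know $\pi$.

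\section{Analysis}\label{anal}

Throughout, we discard events of negligible probability. The concentration statements follow from the Azuma--Hoeffding inequality, since the true states at each time are independent of the past.

\subsection{Rounds I and II}

Let $j$ be honest. In both rounds, a data packet of $j$ appears in transmissions until $j$ receives it, and never afterwards. Each transmission contains at most one such packet. Consider the first transmission containing a given packet that anybody really receives. Whatever the past, it reaches $j$ alone with probability $\beta_j/p$.

So the coalition misses $R_jn\beta_j/p-o(n)$ data packets entirely. Each gives $L$ invisible unit vectors, and so does each key packet of $j$ that the coalition missed. Since $R_j(1-\beta_j/p)=\beta_jg_j$, we obtain $r_j-M_j=\Omega(n)$ provided that
\begin{equation}\label{need}
\text{the number of missed key packets exceeds }\beta_jg_jn\text{ by }\Omega(n).
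\end{equation}

\paragraph{Achievability in Theorem~\ref{t1}.} In Round I, an honest receiver gets all his data within his window. If $i$ is honest, the coalition misses $\beta_iGn-o(n)$ of his keys. If $k$ is honest, he alone receives $\beta_kGn-o(n)$ random packets, and at most $p_iGn+o(n)$ of them are assigned to $i$. By \eqref{need} and Lemma~\ref{recycle}, the rates are achievable if
\[
g_i<G,\qquad g_k<(1-p_i/\beta_k)G,\qquad G+R_i/p_i+R_k/p_k<1 .
\]
The middle condition is omitted when $R_k=0$. That case gives every $R_i<C_i$, and time sharing gives the simplex.

If $\beta_k>p_i$, then $k\ne i$, and we can approach equality in all three conditions with $G>0$. In the limit,
\[
\frac{R_i}{C_i}+\frac{R_k}{C_k}=g_i+g_k+\frac{R_i}{p_i}+\frac{R_k}{p_k}=1+g_k>1 .
\]
So the simplex is not the whole region.

\paragraph{Proof of Theorem~\ref{t2}(b).} We may assume that the inequalities are strict, since $\RD$ is closed. Let Bob be honest. He is not expelled. At each time, his state is independent of Calvin's true state and acknowledgment. So, unless Calvin is expelled, the four acknowledgment patterns occur on every interval with their honest counts, up to $O(n^{2/3})$.

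Step 2 therefore finishes, and Bob's queue has $R_1n\beta_2/p+O(n^{2/3})$ packets. Emptying it takes $R_1n(1/p_1-1/p)+O(n^{2/3})$ slots, which fit in step 3. Bob knows every entry of Calvin's queue, so he decodes.

Calvin misses $\beta_1G_1n-o(n)$ of Bob's keys in the first key window. In the second, Bob alone receives $\beta_1G_2n-o(n)$ packets, and both receivers acknowledge $p_1p_2G_2n+o(n)$. This leaves at least $\beta_1\kappa_2G_2n-o(n)$ missed keys, because $1-p_1p_2/\beta_1=2-1/\delta_2$. Thus \eqref{need} holds. The case of an honest Calvin is symmetric, and Lemma~\ref{recycle} applies. \qed

\subsection{Round III: proof of Theorem~\ref{t3}}

Let Bob be honest and suppose that Calvin is not expelled. Here $o(1)$ denotes errors that vanish as $\gamma\to0$ and $n\to\infty$, with $\varepsilon$ fixed. Constants in $O(\varepsilon)$ depend only on $\delta$.

\paragraph{Frequencies.} Up to $o(1)$, the outcomes in a step have the following empirical distribution. Bob receives with frequency $\rho$, independently of Calvin's true state and acknowledgment. Calvin receives with frequency $\rho$ and acknowledges with frequency $\rho$. So for some $x\in[0,\rho]$, which depends on the step, he misses and acknowledges with frequency $x$. He misses and does not acknowledge with frequency $\delta-x$.

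Apply Lemma~\ref{spread} with $E$ the set of transmissions having a given outcome. It shows that \emph{the symbols with any given record experience these same frequencies}, up to mass $o(1)$. This holds however Calvin chooses where to lie. With $E$ the set of overfull packets, the lemma shows that a list of nominal mass, up to $o(1)$, loses only mass $o(1)$ to withdrawals. By induction over the steps, all lists have their nominal masses up to $o(1)$.

\paragraph{Decoding and length.} Bob knows every entry of Calvin's queue. He also knows one summand of each $z$ in stage 4. The mass left for stage 6 is $O(\varepsilon)+o(1)$. Hence he recovers $A_1$.

The fresh symbols of stage 1 have mass $1$. Sending all data until somebody acknowledges takes mass at most $2\mu/p=2\delta$. For each receiver, mass $\mu\sigma$ is acknowledged only by the other. By symmetry of the nominal masses, each sum in stages 4 and 5 serves both receivers, so these stages take mass at most $\mu\sigma/\rho=\delta^2$.

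The length is thus at most $((1+\delta)^2+O((1+c)\varepsilon)+o(1))n$. As $\varepsilon\to0$, the rates approach $\mu/(1+\delta)^2=\rho\delta/(1+\delta)$. This is the corner of $\RH$, and it is smaller than $C_j$.

\paragraph{Invisible vectors.} Use as coordinates the fresh symbols and the data symbols as sent, with $v$ in place of $d$ in every link. Ignore the repetitions of stage 6 for now. They add $O(\varepsilon)nL$ linear constraints, so they lower $r_1$ by at most that amount. The following vectors are invisible.
\begin{enumerate}
\item[(i)] The unit vector at a key of Bob that Calvin missed.
\item[(ii)] The unit vector at a data symbol of Bob that is not the carrier of a matched link, if Calvin missed every transmission containing it.
\item[(iii)] The vector $(u,k,v)=(1,-1,-1)$ on a matched link whose carrier $u$ is Bob's, if Calvin missed every transmission containing $u$, $k$ or $v$ other than through $z=u+v$.
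\end{enumerate}
For (iii), note that $A_2$ involves these three coordinates only through $v-k$ and $u+v$.

All these vectors vanish on Calvin's carriers. When those carriers are zero, $A_1$ determines all of Bob's data and key coordinates. On these coordinates our vectors are distinct unit vectors. Hence $r_1$ is at least their number.

\paragraph{Counting.} We count masses up to $O(\varepsilon)+o(1)$. Let $x_1,\dots,x_h$ be the values of $x$ in stage 1, and put $\Sigma=\sum_ix_i$. Stage 1 gives vectors of type (i) with mass
\begin{equation}\label{keys}
\sum_{i=1}^h\frac{\rho(\delta-x_i)}h=\rho\delta-\frac{\rho\Sigma}{h}.
\end{equation}

Call a data symbol of Bob \emph{unseen} while Calvin has missed every transmission containing it. When unseen symbols are sent, a fraction $\rho\delta$ reaches Bob unseen, and a fraction $\delta^2$ stays undelivered and unseen. So a fraction $\rho\delta/(1-\delta^2)=\sigma$ eventually arrives unseen. Apart from carriers of matched links, a symbol is never sent after Bob has it. If all data symbols were counted by rule (ii) in this way, they would contribute $\mu\sigma$.

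The count differs only for \emph{live} links, those whose carrier $u$ is Bob's and is unseen when the link is formed. In a live link Calvin has also missed $k$, which shared a packet with $u$. The live links formed in step $i$ have mass
\begin{equation}\label{live}
\frac\mu2\,\delta x_i\prod_{l<i}\delta(\delta-x_l)\ \ge\ \frac{\mu\delta}2(1-3\rho)^hx_i\ \ge\ 0.46\,\rho x_i .
\end{equation}
Here we used $\mu\delta/2\ge0.997\rho$ and $(1-3\rho)^h\ge e^{-0.75/0.997}>0.47$.

Let $\tau$ be the fraction of live links that are matched. Let $\tau'$ be the fraction that are matched with Calvin missing $v$ throughout stage 2. If $y_1,\dots,y_h$ are the values of $x$ in that stage, then
\[
\tau=\sum_{i=1}^h\rho\delta\cdot\delta^{2(i-1)}=\sigma(1-\delta^{2h})>0.19,
\]
\[
\tau'=\sum_{i=1}^h\rho(\delta-y_i)\prod_{l<i}\delta(\delta-y_l)\ \ge\ (1-\rho/\delta)^h\,\tau\ \ge\ 0.749\,\tau .
\]
We used $0.249\le h\rho\le1/4$, so that $\delta^{2h}\le e^{-0.498}<0.61$.

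An unmatched live link contributes $\sigma$ by rule (ii). Now consider the links counted in $\tau'$. For a fraction $\rho/p=1-\sigma$ of them, Bob is among the first to acknowledge $z$. Their symbols then appear only through $z$, so rule (iii) applies. For the remaining fraction $\sigma$, the symbol $u$ joins Bob's queue and $v$ is not sent again. Rule (iii) applies to a fraction $\sigma$ of these. On average, therefore, a live link contributes at least
\[
(1-\tau)\sigma+\tau'(1-\sigma+\sigma^2)\ \ge\ \sigma+\tau\big(0.749\cdot\tfrac34-\tfrac12\big)\ \ge\ \sigma+0.011 .
\]
Combine this with \eqref{keys} and \eqref{live}. Since $\rho\delta+\mu\sigma=\mu$ and $1/h<0.0041$, the total mass is at least
\[
\mu+\rho\Sigma\,(0.46\cdot0.011-1/h)\ \ge\ \mu .
\]

The last step adds vectors of type (i) with mass at least $\rho(\delta-\rho)c\varepsilon$. For $c$ large in terms of $\delta$, this exceeds the $O(\varepsilon)$ losses. Taking $\gamma$ small, which fixes $L_0$, gives $r_1-M_1=\Omega(n)$. The case of an honest Calvin is symmetric. Lemma~\ref{recycle}, together with time sharing with Round~I, proves the theorem. \qed

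\section{Impossibility results (converse)}\label{conv}

Fix an $\epsilon$-secure scheme, with independent uniform messages. We construct one distribution of acknowledgments that can arise with any receiver as the honest one. Alice cannot tell these situations apart, so a single experiment must satisfy all of their requirements.

Let $\Omega_1,\dots,\Omega_n$ be i.i.d.\ and independent of the messages and of Alice's randomness. A \emph{pattern} $P$ is an event for one $\Omega_t$, and $|P|$ is its probability. Choose patterns $Y_j$ with $|Y_j|=p_j$, and run the encoder with $j$ acknowledging at time $t$ exactly when $\Omega_t\in Y_j$. Let $X_P$ be the sequence of those $X_t$ with $\Omega_t\in P$. For $J\subseteq[K]$ put
\[
f(P|J)=H(X_P\mid W_J,\Omega^n),\qquad e(P|J)=f(P|J)/|P| .
\]
We omit $J$ when it is empty. We write $\gtrsim$ for inequalities that hold up to $O(h_2(\epsilon)+\epsilon n)$, where $h_2$ is the binary entropy.

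A pattern $Z$ is an \emph{attack on $j$} if $|Z|=1-\Delta/\delta_j$ and $Z$ is independent of $Y_j$. In the simultaneous model we require more: the pair $(Z,Y_{3-j})$ must be independent of $Y_j$.

\begin{lemma}\label{mono}
We have $e(P|J)\le n$, and $e(P|J)\ge e(P'|J)$ whenever $P\subseteq P'$.
\end{lemma}

\begin{lemma}\label{conc}
Let $P_0\subseteq P\subseteq P_1$. Suppose that, given $P_1\setminus P_0$ and any value of the current acknowledgments, $P$ has probability $\lambda$. Then
\[
f(P|J)\ge(1-\lambda)f(P_0|J)+\lambda f(P_1|J).
\]
\end{lemma}

\begin{lemma}\label{attack}
Let $Z$ be an attack on $j$, and let $j\notin J$. Then
\[
f(Z|J\cup\{j\})\gtrsim f(Z|J),\qquad
f(P|J)\gtrsim N_j+f(P|J\cup\{j\})\quad\text{for all }P\supseteq Y_j .
\]
\end{lemma}

\paragraph{Converse for Theorem~\ref{t1}.} Order the receivers so that $p_1\le\dots\le p_K$. Then $\beta_1\le\dots\le\beta_K$, and $\beta_K\le p_1$ by hypothesis. Let $\Omega=(U,U')$ be uniform on $[0,1]^2$. For $0<\beta\le p_1$ define
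\[
Y_j=\{U\le p_j\},\qquad V=\{U\le p\},\qquad Z(\beta)=V\setminus\{U\le p_1,\ U'\le\beta/p_1\}.
\]
The complement of $Z(\beta_j)$ has probability $\beta_j=p_j\cdot\Delta/\delta_j$ inside $Y_j$, and $\Delta=\delta_j\cdot\Delta/\delta_j$ outside it. So $Z(\beta_j)$ is an attack on $j$.

For $0\le j\le K$, let $J_j=\{j+1,\dots,K\}$ and consider the slope
\[
s_j(\beta)=\frac{f(V|J_j)-f(Z(\beta)|J_j)}{\beta}\ \ge0 .
\]
It is nondecreasing in $\beta$. To see this for $\beta<\beta'$, apply Lemma~\ref{conc} to $Z(\beta')\subseteq Z(\beta)\subseteq V$ with $\lambda=1-\beta/\beta'$. Lemma~\ref{attack} gives
\[
s_j(\beta_j)\gtrsim s_{j-1}(\beta_j)+N_j/\beta_j .
\]
Since the $\beta_j$ are nondecreasing, induction yields $s_K(\beta_K)\gtrsim\sum_jN_j/\beta_j$.

By Lemma~\ref{mono}, $f(Z(\beta))\ge(p-\beta)e(V)$, so $s_K(\beta_K)\le e(V)$. Also $f(V)-f(V|[K])\le\sum_jN_j$. Hence
\begin{equation}\label{fresh}
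e(V|[K])\gtrsim\sum_jN_j\Big(\frac1{\beta_j}-\frac1p\Big).
\end{equation}
Finally, apply Lemmas~\ref{mono} and~\ref{attack} alternately along $Y_1\subseteq\dots\subseteq Y_K\subseteq V$:
\[
n\ge e(Y_1)\gtrsim\frac{N_1}{p_1}+e(Y_2|\{1\})\gtrsim\dots\gtrsim\sum_j\frac{N_j}{p_j}+e(V|[K]).
\]
With \eqref{fresh} this gives $n\gtrsim\sum_jN_j/C_j$. Divide by $n$ and let $\epsilon\to0$. \qed

\paragraph{Proof of Theorem~\ref{t2}(a).} Let $Y_1,Y_2,Z'$ be independent patterns with $|Z'|=p_1$. Then $Z'$ is an attack on Calvin. Put
\[
P=Y_2\cup Z',\qquad V=Y_1\cup Y_2\cup Z',\qquad \theta=\beta_1/\beta_2\le1,
\]
so that $|P|=p$ and $|V|=p'$. Form $Z$ by adding $P\setminus Z'$ to $Z'$ when an independent coin of bias $1-\theta$ comes up. Then
\[
|Z|=\theta p_1+(1-\theta)p=p_2,
\]
and $(Z,Y_2)$ is independent of $Y_1$. So $Z$ is an attack on Bob.

Let $G=e(V|\{1,2\})$. Lemmas~\ref{mono} and~\ref{attack} give
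\[
e(P|\{2\})\ge e(V|\{2\})\gtrsim G+N_1/p',
\]
\[
f(Z'|\{2\})\gtrsim f(Z')\ge p_1e(P)\gtrsim p_1\big(N_2/p+e(P|\{2\})\big).
\]
Now use the secrecy of Bob's message, and then Lemma~\ref{conc}:
\begin{align*}
p'G\ \ge\ f(Z|\{1,2\})\ \gtrsim\ f(Z|\{2\})&\ \ge\ \theta f(Z'|\{2\})+(1-\theta)\,p\,e(P|\{2\})\\
&\ \gtrsim\ \theta p_1N_2/p+p_2\,(G+N_1/p').
\end{align*}
Since $p'-p_2=\beta_1(1+\delta_1)$, we obtain
\begin{equation}\label{G}
(1+\delta_1)\,G\gtrsim\frac{p_2N_1}{\beta_1p'}+\frac{p_1N_2}{\beta_2p}.
\end{equation}
On the other hand,
\[
n\ge e(Y_1)\gtrsim\frac{N_1}{p_1}+e(Y_1\cup Y_2|\{1\})\gtrsim\frac{N_1}{p_1}+\frac{N_2}{p}+G,
\]
and the same holds with the receivers exchanged. Substitute \eqref{G}, divide by $n$, and let $\epsilon\to0$. As $g_1=p_2R_1/(\beta_1p)$ and $g_2=p_1R_2/(\beta_2p)$, this gives \eqref{outer}.

At the corner of $\RH$ we have $g_1=g_2=1-T>0$. So \eqref{outer} fails there exactly when $p>\delta_1p'$. This is equivalent to $\delta_1\delta_2(1+\delta_1)<1$. \qed

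\paragraph{Intuition:} In both proofs, one attacker sees a subset of what another sees. Concavity transfers the key spent against the weaker attacker into a cost against the stronger one. For this reason the terms $g_j$ add up, whereas in $\RH$ only the largest appears.

\section{Extensions and discussion}\label{disc}

\noindent{\bf The exact region $\RD$:} We have not determined $\RD$ in general. Theorem~\ref{t2} gives it exactly on the sectors $g_2\le\kappa_1g_1$ and $g_1\le\kappa_2g_2$, and within a factor $1-\max_j\delta_j$ everywhere. Theorem~\ref{t3} gives its limit for long packets on very noisy symmetric channels. On symmetric channels, the point where the gap stops being uniform in $L$ is located only between $0.754$ and $0.999$. We also do not know whether $\RD=\RH$ holds exactly for some finite $L$.

\smallskip\noindent{\bf Very unequal receivers:} When $\max_j\beta_j>\min_jp_j$, Round I beats time sharing against rushing coalitions, but we have no matching converse.

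\smallskip\noindent{\bf Order of acknowledgments:} Theorem~\ref{t1} assumes that Alice cannot enforce or observe who answers first. Under its condition, rushing removes both gains of broadcasting. This quantifies the need for a countermeasure, such as the alternating order suggested in \cite{CPDF}.

\appendix
\section{Proofs of the lemmas in Section~\ref{prot}}

\paragraph{Proof of Lemma~\ref{recycle}.}
\emph{Hash functions.} Pad $A_j$ with zeros to a fixed length. The image under $A_j$ of the invisible subspace is determined by the true and acknowledged states, so there are at most $4^{Km}$ possible images. A random linear map into $\Fq^{M_j}$ fails to be onto, on a given subspace of dimension at least $M_j+\sqrt m$, with probability at most $2^{-\sqrt m}$.

Draw $2^{\lfloor m^{1/4}\rfloor}$ independent maps $H_{j,s}$. The probability that at least $m$ of them fail on one of the possible images of this dimension is at most
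\[
4^{Km}\big(2^{m^{1/4}-\sqrt m}\big)^m<1
\]
for large $m$. Fix a list for which this does not happen. For each such image, a uniform index $s$ then fails with negligible probability.

\emph{The scheme.} Split each message into $B$ blocks of $M_j$ symbols, where $B$ is a large constant. In each round, $D_j$ is the current block plus a pad $Q_j$. After the round, Alice draws $s$ and broadcasts it, repeating each bit $\lceil\sqrt m\rceil$ times. The next pad is $H_{j,s}A_j$.

The first pads come in the same way from a preliminary round without data. It has one window of $O(m)$ random packets for each $j$, and $A_j$ consists of the packets of that window which $j$ acknowledges. The windows are long enough that $j$ alone receives at least $M_j+\sqrt m$ symbols, except with negligible probability.

The total length is $(B+O(1))m+o(m)$, where the $O(1)$ term does not depend on $B$. An honest receiver recovers every $A_j$, every pad and every block, except with negligible probability.

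\emph{Secrecy.} Assume first that there are no expulsions. Fix an honest $j$ and the values $w$ of all messages. After each round, give the coalition the true states, the index $s$, and all $A_k$ with $k\ne j$. It then knows $D_k$ for $k\ne j$ at the start of the next round. We claim that, up to negligible total variation distance, before each round its view has a law that does not depend on $w_j$, and $Q_j$ is uniform and independent of that view.

Suppose that this holds exactly before some round. Then $(D_j,\Theta)$ is uniform and independent of the view, whatever $w_j$ is. So the joint law of the next view and the next pad does not depend on $w_j$.

It remains to check that the next pad is uniform. Condition on the earlier view, the coalition's randomness and the true states of the round. Fix also a possible transcript, consisting of the acknowledgments and the packets that the coalition received. By induction on time, $(D_j,\Theta)$ produces this transcript exactly when it satisfies the linear equations given by those packets. After we also condition on the $A_k$ with $k\ne j$, the vector $(D,\Theta)$ is therefore uniform on a coset of the invisible subspace. The next pad is exactly uniform whenever $H_{j,s}$ is onto on the image of that subspace. This fails with negligible probability, because the round is good.

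The same argument applies to the preliminary round, and the errors add over the $B$ rounds. This proves the claim, also for the view after the last round.

So the law of the final view is within a negligible distance $\zeta$ of a law that depends only on $w_{-j}$. By continuity of conditional entropy, for every distribution of the messages,
\[
I(W_j;\mathcal V_j\mid W_{-j})=O\big(\zeta Bm+h_2(\zeta)\big)\to0 .
\]

\emph{Expulsions.} After an expulsion, Alice sends the current and remaining blocks of the other receiver by the single-receiver scheme built from Round~I, with fresh randomness. That scheme uses no expulsions, so it is covered by the argument above. Since $R_j<C_j$, it needs at most $m+o(m)$ transmissions per block, plus $O(m)$ to start. In the interrupted round $D_j$ was uniform, so the view at that point still has a law that does not depend on $w_j$, up to negligible distance. Both the length and the secrecy bounds are preserved.

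Letting $m\to\infty$ and then $B\to\infty$ proves the lemma. \qed

\paragraph{Proof of Lemma~\ref{spread}.} Choose the values of $\pi$ independently and uniformly. By Hoeffding's inequality, a given pair $(F,E)$ violates the bound with probability at most $2\exp(-2\gamma^2nL/a)$. There are at most $2^{2an}$ pairs, so the union bound succeeds for large $L$. \qed

\section{Proofs of the lemmas in Section~\ref{conv}}

\paragraph{Proof of Lemma~\ref{mono}.} The variables $\Omega_t,\dots,\Omega_n$ are independent of $(W,X^t,\Omega^{t-1})$. Let $X_P^{t-1}$ be the part of $X_P$ before time $t$. The chain rule gives
\[
f(P|J)=|P|\sum_{t=1}^nH(X_t\mid X_P^{t-1},W_J,\Omega^{t-1}).
\]
Each term of the sum is at most $1$, and does not increase when $P$ grows. \qed

\paragraph{Proof of Lemma~\ref{conc}.} Condition on all acknowledgments and on the times at which $P_0$ and $P_1$ occur. Let $I$ be the set of times at which $P_1\setminus P_0$ occurs. The set $I'\subseteq I$ of times at which $P$ occurs contains each element of $I$ with probability $\lambda$. It is independent of $(W,X^n)$, because the encoder depends on $\Omega^n$ only through the acknowledgments. For each value of $I'$,
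\[
H(X_{I'}\mid X_{P_0},W_J)\ \ge\ \sum_{t\in I'}H(X_t\mid X_{I\cap[t-1]},X_{P_0},W_J).
\]
The expectation of the right side over $I'$ is $\lambda H(X_I\mid X_{P_0},W_J)$. Add $H(X_{P_0}\mid W_J)$ to both sides and average over the conditioning. \qed

\paragraph{Proof of Lemma~\ref{attack}.} On the real channel, consider the events that $j$ receives and that some member of the coalition receives. They have the same joint law as $(Y_j,Z)$. Let the coalition draw its acknowledgments, afresh at each time, from their conditional law in our experiment given these two events. A rushing coalition can do this, since $j$ reports truthfully before it answers. In the simultaneous model the conditional law depends only on $Z$, so the coalition again has the information it needs.

Under this strategy, the messages, the inputs, the acknowledgments and the indicators of $Z$ have the same joint law as in our experiment. Given the acknowledgments and these indicators, the rest of $\Omega^n$ is independent of $(W,X^n)$. The coalition's view determines $X_Z$, the indicators and the acknowledgments. Since the messages are independent,
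\[
f(Z|J)-f(Z|J\cup\{j\})=I(W_j;X_Z\mid W_J,\Omega^n)\le I(W_j;X_Z\mid W_{-j},\Omega^n)<\epsilon .
\]

Under the same strategy, $j$ decodes from $X_{Y_j}$ and the acknowledgments with error probability below $\epsilon$. For $P\supseteq Y_j$, Fano's inequality gives
\[
f(P|J)-f(P|J\cup\{j\})=I(W_j;X_P\mid W_J,\Omega^n)\ge(1-\epsilon)N_j-h_2(\epsilon)
\]
for $\epsilon\le1/2$. The left side is at most $n$, so $N_j=O(n)$, and the second claim follows. \qed

\end{document}
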